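\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\lsp}{span}
\DeclareMathOperator{\clsp}{\overline{span}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
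\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Ored}{\Oo_E^{\mathrm{red}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\begin{document}

\title[Pure infiniteness of generalized Cuntz algebras]
{Simplicity and pure infiniteness of generalized Cuntz algebras:
exact criteria and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fowler proved that the Cuntz algebra $\Oo_E$ of a product system of
finite-dimensional Hilbert spaces is simple and purely infinite when the
fibers have distinct dimensions. Over any Ore semigroup with amenable group
of fractions, we describe all ideals of $\Oo_E$ and give a necessary and
sufficient condition for each of his two conclusions. Over every Ore
semigroup, a simple $\Oo_E$ is purely infinite unless all fibers are
one-dimensional. This fails for general subsemigroups of amenable groups:
we construct an example in which $\Oo_E$ is simple, nuclear and infinite,
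but not purely infinite.
\end{abstract}
\maketitle

\section*{Introduction}

A product system over a semigroup $P$ is a family of Hilbert spaces $E_s$
with associative identifications $E_s\otimes E_t\cong E_{st}$ \cite{arv}.
When the fibers are finite-dimensional, Fowler \cite{fowler} attached to it
a $C^*$-algebra $\Oo_E$, which generalizes both the Cuntz algebras and the
twisted group algebras. His main theorem \cite[Theorem~3.1]{fowler} says
that $\Oo_E$ is simple and purely infinite if it is nonzero, $P$ lies in an
abelian group, and the dimension function $d(s):=\dim E_s$ is injective.

Exact simplicity criteria have since been found for the systems which come
from higher-rank graphs: see Davidson and Yang \cite{dy} for single-vertex
$2$-graphs, and Kumjian, Pask and Sims \cite{kps} for twisted $k$-graphs.
For Ore semigroups, Albandik and Meyer \cite{am} and Kwa\'sniewski and
Szyma\'nski \cite{ks} realized $\Oo_E$ as the algebra of a Fell bundle, and
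\cite{ks,ks2} give sufficient conditions for simplicity and pure
infiniteness under aperiodicity hypotheses. In this paper we assume no
aperiodicity. We ask exactly when each of Fowler's conclusions holds, and
whether the first implies the second.

Section~\ref{sec:ore} sets up a reduced algebra $\Ored$ for product systems
over an Ore semigroup with group of fractions $G$. In
Section~\ref{sec:A} we attach to $E$ a twisted group algebra $\Aa$, on which
$P$ acts by automorphisms $\alpha_r$. Our first result,
Theorem~\ref{thm:simple}, allows any $G$ and fibers of any dimension:
$\Ored$ is simple if and only if $\Aa$ has no nontrivial invariant ideal,
and it is then purely infinite unless $d\equiv1$. For amenable $G$ and
finite-dimensional fibers, Theorem~\ref{thm:ideals} identifies the ideals of
$\Oo_E$ with the invariant ideals of $\Aa$. It also shows that $\Oo_E$,
simple or not, is purely infinite if and only if $\Aa$ has no nontrivial
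trace $\tau$ with $\tau\circ\alpha_r=d(r)\tau$. In Fowler's setting both
criteria become explicit (Theorem~\ref{thm:abelian}): $\Oo_E$ is purely
infinite if and only if $d\not\equiv1$, and it is simple if and only if no
unitary $U:E_t\to E_s$ with $s\ne t$ satisfies
$U\otimes1^r=1^r\otimes U$ for all $r$.

One would like simplicity to imply pure infiniteness whenever $d\not\equiv1$
and $P$ lies in a group. Theorem~\ref{thm:counter} shows that this is false,
even for amenable groups. Its proof exhibits a twisted crossed product of
R{\o}rdam's algebra \cite{ror03} as the Cuntz algebra of a product system.

The principle that the ideals of a crossed product of a simple algebra are
governed by the subgroup which acts by inner automorphisms is not ours; it
goes back to Olesen and Pedersen \cite{op}, Kishimoto \cite{kish} and
B\'edos \cite{bedos}. We prove directly the form of it which pure
infiniteness requires. We make no claim about the ideal lattice when $G$ is
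not amenable.

\section{Product systems over Ore semigroups}\label{sec:ore}

All semigroups are countable and have an identity $e$. As in \cite{fowler},
a product system $p:E\to P$ has nonzero separable fibers, and $E_e=\CC1$.
If the fibers are finite-dimensional, a \emph{Cuntz representation} is a
multiplicative map $\phi$ of $E$ into a $C^*$-algebra such that
$\phi(y)^*\phi(x)=(x\mid y)\phi(1)$ for $x,y\in E_s$, and
$\sum_f\phi(f)\phi(f)^*=\phi(1)$ when $f$ runs over an orthonormal basis of
$E_s$. The algebra $\Oo_E$ is generated by a universal one, $i_E$. We write
$1^r$ for the identity operator on $E_r$, and $V$ for the semigroup of unit
vectors in $E$.

Following \cite{am}, we call $P$ an \emph{Ore semigroup} if
$sP\cap tP\ne\emptyset$ for all $s,t$, and $rs=rt$ implies $sq=tq$ for some
$q$. (The term has the opposite handedness in \cite{fowler}.) There is then
a homomorphism from $P$ to a group $G=PP^{-1}$, under which $s$ and $t$ have
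the same image exactly when $sq=tq$ for some $q$. We omit it from the
notation. Every commutative semigroup is Ore, and so is every subsemigroup
of a group with no free subsemigroup on two generators. Until
Section~\ref{sec:counter}, $E$ is a product system over an Ore semigroup.

The results of this section are variants of those in \cite{am,ks}.

\begin{prop}
There is an associative left multiplication of $E$ on a nonzero Hilbert
space $\Hh=\bigoplus_{g\in G}\Hh_g$ which induces unitaries
$E_r\otimes\Hh_g\to\Hh_{rg}$.
\end{prop}

\begin{proof}
Treating the pairs $(n,s)\in\NN\times P$ in turn, choose $q_1,q_2,\dots\in P$
such that $q_{n,m}:=q_{n+1}\dotsm q_m$ lies in $sP$ for all large $m$. Fix
unit vectors $v_m\in E_{q_m}$. Given $g$, choose $(n,s)$ with $gq_{0,n}=s$
in $G$, and let $\Hh_g$ be the inductive limit of the spaces $E_{sq_{n,m}}$
under the isometries $x\mapsto xv_{m+1}$. Two elements of $P$ with the same
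image in $G$ are equalized by $q_{n,m}$ for large $m$, so any two choices of
$(n,s)$ give sequences which eventually coincide. Left multiplication by $E$
commutes with the connecting maps, and so passes to the limit.
\end{proof}

Identify $T\in B(E_t,E_s)$ with the operator $y\xi\mapsto(Ty)\xi$ on $\Hh$,
and let $\Bb_{s,t}$ be the space of these operators. Then $\Bb_{s,e}=E_s$ and
\begin{equation}\label{eq:B}
\Bb_{s,t}\subseteq\Bb_{sr,tr},\qquad
\Bb_{s,t}\Bb_{t,r}\subseteq\Bb_{s,r},\qquad \Bb_{s,t}^*=\Bb_{t,s}.
\end{equation}
The spaces $\Bb_{s,t}$ with $st^{-1}=g$ form a directed family. Let $\Dd_g$
be the closure of their union, and call its elements \emph{homogeneous}. Put
\[
\Dd:=\clsp\bigcup\nolimits_g\Dd_g,\qquad \Ff:=\Dd_e,\qquad
\Ored:=C^*(E)\subseteq\Dd.
\]
We have $\Dd_g\Dd_h\subseteq\Dd_{gh}$ and $\Dd_g\Hh_h\subseteq\Hh_{gh}$. Let
$K$ be a normal subgroup of $G$. Taking the diagonal part with respect to
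the cosets of $K$ gives a faithful conditional expectation $\Phi_K$ of $\Dd$
onto $\clsp\bigcup_{g\in K}\Dd_g$, which vanishes on the other $\Dd_g$.
Write $\Phi:=\Phi_{\{e\}}$.

Define endomorphisms $\alpha_r$ of $B(\Hh)$ by $\alpha_r(b)x\xi=xb\xi$ for
$x\in E_r$. Then $\alpha_r\alpha_s=\alpha_{rs}$, the range of $\alpha_r$ is
the commutant of $\Bb_{r,r}$, and
\begin{equation}\label{eq:alpha}
T\alpha_t(b)=\alpha_s(b)T\qquad\text{for $T\in\Bb_{s,t}$.}
\end{equation}
Since $\alpha_r(\Dd_g)\subseteq\Dd_{rgr^{-1}}$ and
$v^*\Dd_gv\subseteq\Dd_{r^{-1}gr}$ for $v\in E_r$, both $\alpha_r$ and
$b\mapsto v^*bv$ commute with $\Phi_K$.

We shall use the following consequence of
\cite[Theorems~3.3 and~4.7]{exel} several times.
\begin{itemize}
\item[(A)] Let a $C^*$-algebra be the closed span of closed subspaces $C_g$,
indexed by an amenable group, with $C_gC_h\subseteq C_{gh}$ and
$C_g^*=C_{g^{-1}}$. Then a conditional expectation onto $C_e$ which vanishes
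on the other $C_g$ is faithful.
\end{itemize}

\begin{lemma}\label{lem:basic}
\textup{(1)} $\Ff$ is simple.

\textup{(2)} If $a=a^*\in\Ff$, $\lambda$ is in the spectrum of $a$, $r\in P$
and $\epsilon>0$, then $\norm{v^*av-\lambda}<\epsilon$ for some $v\in V$
with $p(v)\in rP$.

\textup{(3)} If $b\in\lsp\bigcup\Bb_{s,t}$, then $bv\in\Ored$ for some
$v\in V$.

\textup{(4)} Suppose the fibers are finite-dimensional. Then $\Ff$ is a UHF
algebra or $\CC$, and $\Ored=\Dd$ is a quotient of $\Oo_E$. If $G$ is
amenable, the quotient map is an isomorphism.
\end{lemma}

\begin{proof}
(1) A nonzero ideal contains a nonzero $a$ in some $\Bb_{s,s}$. If all
fibers are finite-dimensional, $a$ is full there. If $d(t)=\infty$, then
$a\otimes1^t$ is not compact, and so is full in $\Bb_{st,st}$.

(2) Approximate $a$ by a self-adjoint element of some $\Bb_{s,s}$ with
$s\in rP$, and let $v$ be an approximate eigenvector of that element.

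(3) By \eqref{eq:B}, $\Bb_{s,t}v\subseteq E$ whenever $p(v)\in tP$.

(4) Here $\Bb_{s,t}=\lsp E_sE_t^*$, and the inclusion of $E$ in $\Dd$ is a
Cuntz representation. The spaces $\lsp i_E(E_s)i_E(E_t)^*$ also satisfy
\eqref{eq:B}. Those with $s=t$ are matrix algebras, so the quotient map is
injective on the closure of their union. Hence $\Phi$ pulls back to an
expectation on $\Oo_E$, and (A) applies.
\end{proof}

\section{The twisted group algebra of a product system}\label{sec:A}

Define
\[
\Aa_g:=\Dd_g\cap\Ff',\qquad N:=\{g\in G:\Aa_g\ne0\},\qquad
\Aa:=\clsp\bigcup\nolimits_g\Aa_g.
\]

\begin{prop}\label{prop:A}
\textup{(1)} Each $\alpha_r$ restricts to an automorphism of $\Aa$, and
$\alpha_r^{-1}(z)=v^*zv$ for every unit vector $v\in E_r$.

\textup{(2)} $N$ is a normal subgroup of $G$. For $g\in N$ the space $\Aa_g$
is spanned by a unitary $u_g$, and $\Dd_g=\Ff u_g$. If
$u_gu_h=\omega(g,h)u_{gh}$, then $\Aa$ is the reduced twisted group algebra
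$C^*_r(N,\omega)$.

\textup{(3)} If the fibers are finite-dimensional and $st^{-1}\in N$, then
$d(s)=d(t)$.
\end{prop}

\begin{proof}
(1) Let $z\in\Aa_g$. Since $z$ commutes with $\Bb_{r,r}$, it equals
$\alpha_r(v^*zv)$. As $\alpha_r$ is injective and preserves $\Ff$, it
follows that $v^*zv\in\Aa_{r^{-1}gr}$. Also $\alpha_r(z)$ commutes with
$\Bb_{r,r}$ and $\alpha_r(\Bb_{s,s})$, which generate $\Bb_{rs,rs}$ as a von
Neumann algebra. So $\alpha_r(z)\in\Aa_{rgr^{-1}}$.

(2) Since $\Ff$ is simple, $\Aa_e=\CC1$. Thus $\Aa_g^*\Aa_g$ and
$\Aa_g\Aa_g^*$ consist of scalars, which gives the unitaries $u_g$ and shows
that $N$ is a group. It is normal by (1). The restriction of $\Phi$ to $\Aa$
is a faithful state which vanishes on $u_g$ for $g\ne e$, so
$\Aa\cong C^*_r(N,\omega)$.

(3) For unit vectors $x\in E_s$ and $y\in E_t$, the partial isometry
$u_{st^{-1}}^*xy^*\in\Ff$ has initial projection $yy^*$ and final projection
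$xx^*$. Compare their traces.
\end{proof}

The next result takes the place of \cite[Lemma~3.3]{fowler}.

\begin{prop}\label{prop:compress}
For every $b\in\Dd$ and $\epsilon>0$ there exists $v\in V$ such that
$\dist(v^*bv,\Aa)<\epsilon$.
\end{prop}

The proof rests on an estimate. For homogeneous $c$ and $v\in V$, put
\[
c_v:=v^*cv,\qquad m(c):=\inf_{v\in V}\norm{c_v},\qquad
\delta(c):=\bigl(\norm c^2-m(c)^2\bigr)^{1/2}.
\]
Since $m(c_v)\ge m(c)$, we have $\delta(c_v)\le\delta(c)$ and
$\inf_v\delta(c_v)=0$.

\begin{lemma}\label{lem:estimate}
$\norm{c-\alpha_r(c_v)}\le14\,\delta(c)$ for every unit vector $v\in E_r$.
\end{lemma}

\begin{proof}
Assume $\norm c=1$, and write $\delta=\delta(c)$. If $b$ is homogeneous then
$\norm{w^*b^*bw}\ge m(b)^2$ for all $w\in V$, so $b^*b\ge m(b)^2$ by
Lemma~\ref{lem:basic}(2). Hence $cc^*\ge1-\delta^2$ and
$c_w^*c_w\ge1-\delta^2$, and therefore
\[
\norm{cw-wc_w}^2=\norm{w^*c^*cw-c_w^*c_w}\le\delta^2
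\qquad\text{for all $w\in V$.}
\]
Let $a\in\Bb_{r,r}$ be a self-adjoint contraction. If $p(w)\in rP$, then
$w^*aw$ is a scalar $\mu$. The element $w^*c^*acw$ is within $2\delta$ of
$\mu c_w^*c_w$, and so within $3\delta$ of $\mu$. By
Lemma~\ref{lem:basic}(2) again, $\norm{c^*ac-a}\le3\delta$. For a unitary
$a\in\Bb_{r,r}$ we deduce that
\[
\norm{ac-ca}\le\norm{(1-cc^*)ac}+\norm{c(c^*ac-a)}\le7\delta.
\]
Average $aca^*$ over the finitely supported signed permutations of an
orthonormal basis of $E_r$. This group is amenable and irreducible, so we
obtain an operator $\alpha_r(k)$ within $7\delta$ of $c$. Compressing by $v$
gives $\norm{k-c_v}\le7\delta$, and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
We may assume that $b$ is a finite sum of homogeneous elements. Compression
preserves homogeneity and does not increase the distance to $\Aa$. So we can
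treat the summands one after another, and may assume that $b$ is homogeneous.

Choose $v,w_1,w_2,\dots\in V$ so that $c_1:=v^*bv$ and
$c_{n+1}:=w_n^*c_nw_n$ satisfy $14\,\delta(c_n)<2^{-n}\epsilon$. Put
$r_n:=p(w_1\dotsm w_{n-1})$. Since further compression does not increase
$\delta$, we can also arrange that $r_n$ eventually lies in each $sP$. The
elements $\alpha_{r_n}(c_n)$ lie in one space $\Dd_g$, and by
Lemma~\ref{lem:estimate} consecutive ones differ by less than
$2^{-n}\epsilon$. Their limit is within $\epsilon$ of $c_1$. It commutes
with every $\Bb_{r_n,r_n}$, so it lies in $\Aa_g$.
\end{proof}

\section{A criterion for simplicity}

Call an ideal $J$ of $\Aa$ \emph{invariant} if $\alpha_r(J)=J$ for all
$r\in P$.

\begin{theorem}\label{thm:simple}
Let $E$ be a product system over an Ore semigroup. Then $\Ored$ is simple if
and only if the only invariant ideals of $\Aa$ are $0$ and $\Aa$. In that
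case $\Ored$ is purely infinite unless every fiber is one-dimensional.
\end{theorem}

The algebra $\Ff$ is simple and unital and commutes with $\Aa$, so
multiplication embeds the algebraic tensor product $\Ff\odot\Aa$ in $\Dd$,
with a norm which dominates the minimal one. Each state $\psi$ of $\Ff$
therefore gives a conditional expectation
$\Theta_\psi:=(\psi\otimes\id)\circ\Phi_N$ of $\Dd$ onto $\Aa$.

\begin{lemma}\label{lem:ideals}
\textup{(1)} If $I$ is an ideal of $\Dd$, then $I\cap\Aa$ is invariant.

\textup{(2)} If $J$ is an invariant ideal of $\Aa$, then
$\langle J\rangle:=\clsp\Dd J$ is an ideal of $\Dd$, and
$\langle J\rangle\cap\Aa=J$.

\textup{(3)} If $0\ne a\in\Dd_+$, then $y^*ay\ge z$ for some $y\in\Dd$ and
some nonzero $z\in\Aa_+$.
\end{lemma}

\begin{proof}
(1) Let $z\in I\cap\Aa$ and let $v\in E_r$ be a unit vector. Then
$\alpha_r^{-1}(z)=v^*zv\in I$. The set $\{a\in\Ff:\alpha_r(z)a\in I\}$ is an
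ideal of $\Ff$, and it contains $vv^*$ because $\alpha_r(z)vv^*=vzv^*$.
Hence it contains $1$.

(2) By \eqref{eq:alpha}, $TJ=JT$ for $T\in\Bb_{s,t}$, so $\langle J\rangle$
is an ideal. Any $\Theta_\psi$ maps it into $J$.

(3) Assume $\norm{\Phi(a)}=1$, and choose $v\in V$ with
$v^*\Phi(a)v\ge\frac34$. By Proposition~\ref{prop:compress} there are
$w\in V$ and a self-adjoint $h\in\Aa$ such that $a':=(vw)^*a(vw)$ satisfies
$\norm{a'-h}<\frac14$. Since $\Phi(a')\ge\frac34$, the element
$k:=(h-\frac14)_+$ is nonzero. Since $a'\ge h-\frac14$, we have
$k^{1/2}a'k^{1/2}\ge k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
If $d\equiv1$, then $\Ored=\Aa$ and each $\alpha_r$ is inner, so there is
nothing to prove. Assume $d\not\equiv1$.

Suppose $\Ored$ is simple, and let $J$ be an invariant ideal containing an
element $z$ of norm one. Choose $b\in\lsp\bigcup\Bb_{s,t}$ with
$\norm{b-z}<\frac12$, and $v\in V$ with $bv\in\Ored$. Then $v^*bv\in\Ored$
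has norm greater than $\frac12$, while its distance to $\langle J\rangle$ is
less than $\frac12$. So $\Ored\to\Dd/\langle J\rangle$ is not isometric, and
must be zero. Thus $1\in\langle J\rangle\cap\Aa=J$.

Now suppose that $\Aa$ has no nontrivial invariant ideal, and let
$0\ne z\in\Aa_+$. We claim that $x^*zx=1$ for some $x\in\Dd$. By the Ore
condition the automorphisms $\alpha_s\alpha_t^{-1}$ form a group, so
\[
1=\sum_{i=1}^ny_i^*\,\alpha_{s_i}\alpha_{t_i}^{-1}(z)\,y_i
\]
for suitable $y_i\in\Aa$. Apply $\alpha_{st}^{-1}$, where
$s\in\bigcap s_iP$ and $d(t)\ge n$. After renaming the $y_i$, this gives
\[
1=\sum_{i=1}^ny_i^*\,\alpha_{r_i}^{-1}(z)\,y_i
\qquad\text{with $d(r_i)\ge n$ for all $i$.}
\]
Choose unit vectors $v_i\in E_{r_i}$ and $r\in\bigcap r_iP$. Either
$d(r)=\infty$, or each $v_iv_i^*$ has rank at most $d(r)/n$ in $\Bb_{r,r}$.
In both cases there are $a_i\in\Bb_{r,r}$ such that the $w_i:=a_iv_i$ are
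isometries with orthogonal ranges. As $z$ commutes with $a_i$, we have
$zw_i=w_i\alpha_{r_i}^{-1}(z)$. So $x:=\sum w_iy_i$ proves the claim.

Let $a\in\Ored$ be positive and nonzero. By the claim and
Lemma~\ref{lem:ideals}(3), $b^*ab$ is invertible for some $b\in\Dd$, which
we may perturb to lie in $\lsp\bigcup\Bb_{s,t}$. Choose $v\in V$ with
$bv\in\Ored$. Then $(bv)^*a(bv)$ is invertible in $\Ored$. Since
$\Ored\ne\CC$, it is simple and purely infinite.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $E$ be a product system of finite-dimensional Hilbert spaces over an Ore
semigroup. If $\Oo_E$ is simple and $d\not\equiv1$, then $\Oo_E$ is purely
infinite.
\end{cor}

\begin{proof}
A simple $\Oo_E$ equals its quotient $\Ored$.
\end{proof}

\begin{remark}
If $d$ is finite and injective, then $\Aa=\CC$ by
Proposition~\ref{prop:A}(3), and we recover Fowler's theorem (for
$P\ne\{e\}$). Twisted group algebras cannot be avoided in general, since
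each of them occurs as $\Ored$ with $P=G$.
\end{remark}

\section{Ideals and traces}

A \emph{trace} is a lower semicontinuous tracial weight with values in
$[0,\infty]$, not necessarily densely defined. It is \emph{trivial} if it
takes only the values $0$ and $\infty$. Pure infiniteness of nonsimple
algebras is meant in the sense of \cite{kr}.

\begin{theorem}\label{thm:ideals}
Let $E$ be a product system of finite-dimensional Hilbert spaces over an Ore
semigroup whose group of fractions is amenable. Then $I\mapsto I\cap\Aa$ is
a lattice isomorphism from the ideals of $\Oo_E$ onto the invariant ideals
of $\Aa$. Moreover, the following are equivalent:

\textup{(a)} $\Oo_E$ is purely infinite;

\textup{(b)} $\Oo_E\cong\Oo_E\otimes\Oo_\infty$;

\textup{(c)} every trace $\tau$ on $\Aa$ which satisfies
$\tau\circ\alpha_r=d(r)\tau$ for all $r\in P$ is trivial.
\end{theorem}

\begin{proof}
We identify $\Oo_E$ with $\Dd$. Let $I$ be an ideal and $J:=I\cap\Aa$. By
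Lemma~\ref{lem:ideals}, the first assertion amounts to
$I\subseteq\langle J\rangle$.

Let $a\in I$ and $\epsilon>0$. Choose $r$ and $y\in\Bb_{r,r}\otimes\Aa$ with
$\norm{\Phi_N(a)-y}<\epsilon$. Let $v\in E_r$ be a unit vector, with vector
state $\psi_v$ on $\Bb_{r,r}$. Choose $w\in V$ so that $a':=(vw)^*a(vw)$ is
within $\epsilon$ of $\Aa$. Then $\norm{a'-\Phi_N(a')}<2\epsilon$, so
\[
(vw)^*y(vw)=\alpha_{p(vw)}^{-1}\bigl((\psi_v\otimes\id)(y)\bigr)
\]
is within $3\epsilon$ of $I$. Since $\Aa/J\to\Dd/I$ is isometric and $J$ is
invariant, $(\psi_v\otimes\id)(y)$ is within $3\epsilon$ of $J$. Every state
$\psi$ of $\Ff$ restricts on $\Bb_{r,r}$ to a convex combination of the
$\psi_v$, so $\dist(\Theta_\psi(a),J)\le4\epsilon$. Thus all slices of
$\Phi_N(a)\in\Ff\otimes\Aa$ lie in $J$. As $\Ff$ is UHF or $\CC$, it follows
that $\Phi_N(a)\in\Ff\otimes J\subseteq\langle J\rangle$. Now $\Phi_N$
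descends to $\Dd/\langle J\rangle$, where it is faithful by (A) for the
group $G/N$. Applying it to $a^*a$ gives $a\in\langle J\rangle$.

(b)$\Rightarrow$(a) is in \cite{kr}.

(c)$\Rightarrow$(b). The canonical trace of $\Aa$ is $\alpha$-invariant, so
(c) forces $d\not\equiv1$, and $\Ff$ is an infinite-dimensional UHF algebra.
By duality \cite[Chapter~26]{exelbook}, $\Dd\otimes\Kk(\ell^2G)$ is a
crossed product by $G$ of $\clsp\{\Dd_{gh^{-1}}\otimes e_{g,h}\}$, an
algebra which contains $\Ff$ as a full corner. Every action of a countable
amenable group on a separable algebra Morita equivalent to such a UHF
algebra absorbs the trivial action on the Jiang--Su algebra $\mathcal Z$
\cite[Theorem~C]{szabo}. Hence $\Dd$ is nuclear and, by
\cite[Section~3]{tw}, $\mathcal Z$-stable. A separable unital nuclear
$\mathcal Z$-stable algebra with no nontrivial trace absorbs $\Oo_\infty$
\cite[Section~5]{ror04}. So it remains to rule out a nontrivial trace $\tau$
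on $\Dd$.

Given one, the ideal $I_0:=\{b:\tau(b^*b)=0\}$ is properly contained in the
closure $I_1$ of $\{b:\tau(b^*b)<\infty\}$. By the first part there is a
positive $z\in\Aa$ in $I_1\setminus I_0$. For small $\epsilon$, the element
$(z-\epsilon)_+$ lies outside $I_0$ and in the Pedersen ideal of $I_1$, so
its trace is finite and nonzero. Since $\alpha_r(b)=\sum_ffbf^*$ for an
orthonormal basis of $E_r$, we have $\tau\circ\alpha_r=d(r)\tau$. This
contradicts (c).

(a)$\Rightarrow$(c). Suppose $\tau$ violates (c), and let
$\mathfrak m\subseteq\Aa$ be the span of the positive elements of finite
trace. Let $\Dd^0$ be the $*$-algebra generated by $E$ and $\Aa$. Since
$\alpha_r(\mathfrak m)=\mathfrak m$, the space
$\mathfrak M:=\lsp\Dd^0\mathfrak m$ is a two-sided $*$-ideal of $\Dd^0$. Let
$\Theta$ be the expectation defined by the trace of $\Ff$. It commutes with
each $\alpha_r$ and maps $\mathfrak M$ into $\mathfrak m$. Put
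$\sigma:=\tau\circ\Theta$ on $\mathfrak M$.

For $y\in\mathfrak M$ we have $\sigma(by)=\sigma(yb)$ when $b\in\Aa$ or
$b\in\Bb_{r,r}$. So $\sigma(vyv^*)$ is the same for all unit vectors
$v\in E_r$. Its sum over a basis is $\sigma(\alpha_r(y))=d(r)\sigma(y)$, and
thus $\sigma(vyv^*)=\sigma(y)$. Consequently
\[
\sigma(vy)=\sigma(vv^*vy)=\sigma(vyvv^*)=\sigma(yv).
\]
Taking adjoints and products, we get $\sigma(by)=\sigma(yb)$ for all
$b\in\Dd^0$. By functional calculus there are positive $k,l\in\mathfrak m$
with $lk=k$ and $\tau(k)>0$. The bounded positive functional
$b\mapsto\tau(l\Theta(b)l)$ agrees with $\sigma$ on $k\Dd^0k$, so it is a
nonzero bounded trace on $\overline{k\Dd k}$. No hereditary subalgebra of a
purely infinite algebra has such a trace \cite{kr}.
\end{proof}

\begin{example}
Let $G=(\bigoplus_\ZZ\ZZ/2)\rtimes\ZZ$ and $P=\{(f,n):n\ge0\}$, and let $E$
be the lexicographic system \cite{fowler} with $d(f,n)=2^n$. The unitaries
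in the fibers over $(f,0)$ commute with $\Ff$, so $\Aa=C(\{\pm1\}^\ZZ)$, and
$\alpha:=\alpha_{(0,1)}$ is the shift. The ideals of $\Oo_E$ therefore
correspond to subshifts. If $x$ has exactly one coordinate $-1$, then
$\tau(z):=\sum_{n\in\ZZ}2^{-n}\alpha^n(z)(x)$ violates (c). So $\Oo_E$ is
not purely infinite, although $d\not\equiv1$.
\end{example}

\section{Commutative semigroups}

Suppose $P$ is commutative. Call $g\in G$ a \emph{period} of $E$ if
$g=st^{-1}$ and some unitary $U:E_t\to E_s$ satisfies
\begin{equation}\label{eq:period}
U\otimes1^r=1^r\otimes U\qquad\text{for all $r\in P$.}
\end{equation}
Write $\Per(E)$ for the set of periods. Equation \eqref{eq:period} is linear
in $U$ and need only be checked on generators of $P$. For single-vertex
$2$-graphs, with $U$ a bijection of words, it appears in \cite{dy}.

\begin{theorem}\label{thm:abelian}
Let $E$ be a product system over a commutative semigroup. Then $\Per(E)$ is
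a group, and $\Ored$ is simple if and only if $\Per(E)$ is trivial. If the
fibers are finite-dimensional, then the ideals of $\Oo_E=\Ored$ correspond
to the open subsets of the dual group of $\Per(E)$, and $\Oo_E$ is purely
infinite if and only if $d\not\equiv1$.
\end{theorem}

\begin{proof}
Since $G$ is abelian, $\alpha_r(u_g)=\chi_r(g)u_g$ for a character $\chi_r$
of $N$. We claim that $u_g\in\Bb_{s,t}$ whenever $g=st^{-1}\in N$.
Approximate $u_g$ by some $T\in\Bb_{sr,tr}=\Bb_{rs,rt}$, and let $v\in E_r$
be a unit vector. Then $v^*Tv$ lies in $\Bb_{s,t}$ and approximates
$\overline{\chi_r(g)}u_g$ equally well. As $\Bb_{s,t}$ is closed, the claim
follows.

Equation \eqref{eq:period} says that $\alpha_r(U)=U$ for all $r$, which
implies that $U$ commutes with $\Ff$. So by the claim $\Per(E)$ is the
annihilator in $N$ of the compact group $K\subseteq\widehat N$ generated by
the $\chi_r$. The fixed-point algebra $\Aa^K$ of the dual action is spanned
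by the $u_g$ with $g\in\Per(E)$. It is central by \eqref{eq:alpha}, so we
can rescale these $u_g$ by a character of $\Aa^K$ to obtain
$\Aa^K\cong C^*(\Per(E))$.

An invariant ideal $J$ of $\Aa$ is $K$-invariant, and so is the closed span
of its eigenvectors for $K$. Each of these lies in some $u_g(J\cap\Aa^K)$.
Conversely, averaging over $K$ shows that each ideal of $\Aa^K$ is the
intersection of $\Aa^K$ with the ideal it generates. Thus the invariant
ideals of $\Aa$ correspond to the ideals of $C^*(\Per(E))$, and
Theorems~\ref{thm:simple} and~\ref{thm:ideals} give the statements about
ideals.

Finally let $1<d(r)<\infty$, and choose $n_k\to\infty$ with
$\chi_r^{n_k}\to1$. If $\tau$ is as in Theorem~\ref{thm:ideals}(c) and
$\tau(z)<\infty$, then
$\tau(z)\le\liminf\tau(\alpha_r^{-n_k}(z))=0$. So (c) holds. If $d\equiv1$,
then $\Oo_E$ has a tracial state.
\end{proof}

\begin{remark}
In general $C^*(\Per(E))$ does not split off as a tensor factor, contrary to
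what is stated for periodic $2$-graphs in \cite{dy}. Let $\sigma$ be a
transposition of $\{1,\dots,5\}$, and define $E$ over $\NN^2$ by
$e_if_j=f_ie_{\sigma(j)}$. Then $f_j=e_ju$ for the unitary
$u=\sum f_{\sigma(k)}e_k^*$, and $\Oo_E\cong\Oo_5\rtimes_\sigma\ZZ$ has
$K_0=\ZZ/4$. Its simple quotient $\Oo_5\rtimes_\sigma\ZZ/2$ is the graph
algebra of $\bigl(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\bigr)$, and
has $K_0=\ZZ/8$. So $\Oo_E$ is not $C(\TT)\otimes B$ for any simple $B$.
\end{remark}

\section{A simple Cuntz algebra which is not purely infinite}
\label{sec:counter}

The Ore condition cannot be removed from Corollary~\ref{cor:dichotomy}.

\begin{theorem}\label{thm:counter}
There are a countable amenable group $G$, a subsemigroup $P$ of $G$
containing the identity, and a product system over $P$ of finite-dimensional
Hilbert spaces, not all one-dimensional, whose Cuntz algebra is simple and
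nuclear but not purely infinite.
\end{theorem}

Let $\ZZ^\infty$ be the free abelian group with basis
$\varepsilon_1,\varepsilon_2,\dots$. Using restricted wreath products, put
\[
G_0:=\{e\},\qquad G_{n+1}:=\ZZ^\infty\wr(G_n\times\ZZ),\qquad
G:=\bigcup\nolimits_nG_n,\qquad\widetilde G:=G\times\ZZ,
\]
where $G_n$ sits in $G_{n+1}$ as $G_n\times\{0\}$. These groups are locally
solvable, hence amenable. We first construct the algebra, then realize it
over a large semigroup, and finally cut that semigroup down.

\begin{lemma}\label{lem:path}
Given finitely many nontrivial elements of $\widetilde G$, there is a finite
quotient in which they remain nontrivial. Its regular representation is
joined to a multiple of the trivial one by a pointwise continuous path of
unitary representations of $\widetilde G$.
\end{lemma}

\begin{proof}
The group $\widetilde G$ retracts onto $L_n:=G_n\times\ZZ$, which is
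residually finite by \cite{gru}; we take a finite quotient of some $L_n$. It
suffices to show by induction that each irreducible representation of $L_n$
with finite image can be deformed to a trivial one. The factor $\ZZ$ acts by
scalars, so we need only consider $G_n$. Write $G_n=X\rtimes L_{n-1}$, where
$X$ is free abelian on a basis which $L_{n-1}$ permutes. The representation
is induced from $\chi\otimes\sigma$, where $\chi$ is a character of $X$ and
$\sigma$ is a representation with finite image of the stabilizer of $\chi$
in $L_{n-1}$. On the basis write $\chi=e^{i\theta}$, with $\theta$ real and
invariant under the stabilizer. The characters $e^{it\theta}$ deform the
representation to one which factors through $L_{n-1}$ and has finite image.
\end{proof}

For a unital $C^*$-algebra $B$, let $B_\infty:=\ell^\infty(B)/c_0(B)$, and
let $U_0(B)$ be the identity component of the unitary group.

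\begin{prop}\label{prop:C}
There are a separable unital simple nuclear $C^*$-algebra $B$, containing
isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$, and unitaries
$U_g\in B_\infty$ for $g\in\widetilde G$, such that:

\textup{(1)} each $U_g$ normalizes $B$ and is represented by a sequence in
$U_0(B)$, $U_e=1$, and $w(g,h):=U_gU_hU_{gh}^*\in B$;

\textup{(2)} $C:=C^*(B,\{U_g\})$ is the twisted crossed product
$B\rtimes_{\Ad U,w}\widetilde G$, and is simple and nuclear but not purely
infinite.
\end{prop}

\begin{proof}
R{\o}rdam \cite{ror03} constructed a separable simple nuclear algebra with
an infinite projection and a nonzero finite one. By \cite[Section~1]{cuntz}
it has an infinite projection equivalent to the sum of two copies of itself,
and every projection is subequivalent to this one. Let $B$ be the
corresponding corner. It contains $s_1,s_2$ and a nonzero finite projection
$q$.

Since $B$ is separable, simple and not of type I, every matrix algebra $M_m$
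is a subquotient of its central sequence algebra \cite{ak}. The cone
$C_0((0,1],M_m)$ is projective \cite{loring}, so evaluation at $1$ lifts to
the central sequence algebra, and then to $\ell^\infty(B)$. Hence, given
finitely many $f$ in the cone, there are homomorphisms $\eta$ of the cone
into $B$ for which $\norm{\eta(f)}\ge\norm{f(1)}-\frac12$, and the $\eta(f)$
commute as nearly as we please with a given finite set.

Enumerate the nontrivial elements $g_1,g_2,\dots$ of $\widetilde G$, and let
$(a_i)$ be dense in $B$. We choose representations
$u_n:\widetilde G\to U_0(B)$ and contractions $b_n\in B$ inductively, and
write $U_g^{(n)}:=u_1(g)\dotsm u_n(g)$. Let $\rho$ be the path which
Lemma~\ref{lem:path} gives for $g_1,\dots,g_n$, trivial at $0$. Let
$f(t):=te_{11}$, and put $u_n(g):=1+\eta(\rho(g)-1)$ and $b_n:=\eta(f)$. For
a suitable $\eta$ the following hold for all $i,j\le n$:
\begin{itemize}
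\item $\norm{[u_n(g_i),b_n]}\ge\frac12$;
\item $u_n(g_i)$ and $b_n$ commute to within $2^{-n}$ with $a_j$, with
$U^{(n-1)}_{g_j}$, and with $b_1,\dots,b_{n-1}$.
\end{itemize}
Then $\Ad U_g^{(n)}$ converges pointwise to an endomorphism $\beta_g$, and
$U_g^{(n)}U_h^{(n)}U_{gh}^{(n)*}$ converges in norm. Since
$\beta_g\beta_{g^{-1}}$ is inner, $\beta_g$ is an automorphism. So
$U_g:=(U_g^{(n)})_n$ satisfies (1).

The sequence $(b_n)$ is central, and
$\liminf\norm{\beta_g(b_n)-b_n}\ge\frac12$ for $g\ne e$. So these $\beta_g$
are outer, and the twisted crossed product is simple \cite{kish,bedos}. It
therefore equals its quotient $C$, and it is nuclear by amenability. If $C$
were purely infinite, then $x^*qx=1$ for some $x\in B_\infty$. Then
$x_n^*qx_n$ would be invertible for some $x_n\in B$, and $q$ would be
infinite in $B$.
\end{proof}

\begin{prop}\label{prop:M}
There are a countable semigroup $M$, a homomorphism $\deg:M\to G$ which maps
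the group of units $M^\times$ onto $G$, and a product system $E$ over $M$ of
finite-dimensional Hilbert spaces, with $d\not\equiv1$ and $\Oo_E\cong C$.
\end{prop}

\begin{proof}
Let $t$ generate the factor $\ZZ$ of $\widetilde G$. Put $S_i:=s_iU_t$ and
$H:=\lsp\{S_1,S_2\}$. For $g\in G$, the unitary
$\gamma_g:=\sum_iU_gS_iU_g^*S_i^*$ lies in $B$ and satisfies
$U_gS_i=\gamma_gS_iU_g$. Like $w(g,h)$, it is represented by a sequence in
the closed set $U_0(B)$, and so lies in $U_0(B)$. Put $v_1:=s_1$,
$v_2:=s_2s_1$ and $v_3:=s_2^2$. For self-adjoint $h\in B$, the contraction
principle gives a unique self-adjoint $\tilde h\in B$ with
\begin{equation}\label{eq:swindle}
\tilde h=v_1hv_1^*+v_2(\tilde h/2)v_2^*+v_3(\tilde h/2)v_3^*.
\end{equation}

Choose a countable dense unital $*$-subalgebra $B_0$ of $B$ over $\QQ(i)$
which contains all $s_i$, $w(g,h)$ and $\gamma_g$, and is closed under
$\Ad U_g^{\pm1}$, square roots of positive elements, $h\mapsto e^{ih}$ and
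$h\mapsto\tilde h$. We can also arrange that the group
$\Gamma:=B_0\cap U_0(B)$ is generated by the $e^{ih}$ with $h=h^*\in B_0$.
It contains the self-adjoint unitaries of $B_0$, and it spans $B_0$.

Let $M$ be the semigroup of subspaces of $C$ generated, under
$K\cdot L:=\lsp KL$, by $H$, the lines $\CC u$ for $u\in\Gamma$, and the
lines $\CC U_g^{\pm1}$ for $g\in G$. Each $K\in M$ is a Hilbert space with
$(x\mid y)1=y^*x$. So $E_K:=K$ defines a product system, whose tautological
map into $C$ is a Cuntz representation. Each $K$ lies in a unique space
$BU_gU_t^n$ with $g\in G$, and we put $\deg K:=g$.

Write $\psi:=i_E$ and $T_i:=\psi(S_i)$. We shall extend the group
homomorphism $\psi|_\Gamma$ to a $*$-homomorphism of $B$. For $k=2^n$,
identify $M_k(B)$ with $B$ by
$(b_{\mu\nu})\mapsto\sum S_\mu b_{\mu\nu}S_\nu^*$, where $\mu,\nu$ are
words of length $n$. Identify $M_k(\Oo_E)$ with $\Oo_E$ in the same way,
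using the $T_\mu$. If $W\in\Gamma$ is a scalar matrix and $u\in\Gamma$, then
$WS_\mu=\sum_\nu W_{\nu\mu}S_\nu$ and $(1_k\otimes u)S_\mu=S_\mu u$ are
identities in $E$. Hence
\begin{equation}\label{eq:scalar}
\psi(W)=W,\qquad\psi(1_k\otimes u)=1_k\otimes\psi(u).
\end{equation}

\emph{Step 1: $\psi(\diag(u_1,\dots,u_k))=\diag(\psi(u_1),\dots,\psi(u_k))$
for $u_j\in\Gamma$.} By \eqref{eq:scalar} we may amplify and assume $k\ge8$.
Consider the elements $y\oplus1_{k-2}$ of $\Gamma$ with $y\in M_2(B)$. They
commute with the sign changes and permutations of the last $k-2$
coordinates. So $\psi(y\oplus1_{k-2})$ has the form
$y'\oplus\chi(y)1_{k-2}$, and $\chi$ is a homomorphism. A copy of $y_1$ in
coordinates $1,2$ commutes with a copy of $y_2$ in coordinates $3,4$.
Comparing $(5,5)$ entries shows that the range of $\chi$ is commutative.

Put $c(h):=\chi(\diag(e^{ih},1))$ for $h=h^*\in B_0$. Then
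$c(h+h')=c(h)c(h')$ when $h$ and $h'$ commute. If $v\in B_0$ is an isometry,
conjugation by
$\bigl(\begin{smallmatrix}0&v^*\\v&1-vv^*\end{smallmatrix}\bigr)$ and the
flip shows that $c(vhv^*)=c(h)$. So \eqref{eq:swindle} gives
$c(\tilde h)=c(h)c(\tilde h)$, and $c\equiv1$. (Compare the treatment of
commutators in \cite{hs}.) For $u\in\Gamma$, the matrix $\diag(u,1,\dots,1)$
also commutes with all sign changes and with the transposition $(2\,3)$, so
its image has the form $\diag(u',1,\dots,1)$. Permuting and multiplying
gives $\psi(\diag(u_j))=\diag(u_j')$, and $u'=\psi(u)$ by \eqref{eq:scalar}.

\emph{Step 2: if $u\in\Gamma\subseteq M_k(B)$ has $u_{11}=0$, then
$\psi(u)_{11}=0$.} Let
$R:=2^{-1/2}\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)$. Two
projections $a,b$ in a unital $C^*$-algebra are orthogonal if and only if
\[
R\diag(1,1-2a)R=\begin{pmatrix}1-a&a\\a&1-a\end{pmatrix}
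\quad\text{commutes with}\quad\diag(1,1-2b).
\]
This holds for $a=e_{11}$ and $b=ue_{11}u^*$. Apply $\psi$, using Step~1 and
\eqref{eq:scalar}. We find that $e_{11}$ is orthogonal to
$\psi(u)e_{11}\psi(u)^*$.

\emph{Step 3: linearity.} We use the device for adding unitaries from
quantum computing \cite{cw}. Suppose $u_1+\dots+u_l=0$ with $u_j\in\Gamma$.
Take $k\ge l$, and let $W\in\Gamma$ be a real reflection matrix with first
column $(l^{-1/2},\dots,l^{-1/2},0,\dots,0)$. The $(1,1)$ entry of
$W\diag(u_1,\dots,u_l,1,\dots,1)W$ is $l^{-1}\sum u_j=0$. By Steps~1 and~2,
$\sum\psi(u_j)=0$.

Every $\QQ(i)$-linear relation in $\Gamma$ reduces to this form, so $\psi$
extends to a $*$-homomorphism on $B_0$. This is contractive because positive
elements of $B_0$ have square roots in $B_0$. It therefore extends to a
unital $*$-homomorphism $\pi:B\to\Oo_E$. By \eqref{eq:scalar},
$\pi(S_ibS_j^*)=T_i\pi(b)T_j^*$.

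\emph{Step 4.} The last formula shows that $Y:=\pi(s_1)^*T_1$ is a unitary
which normalizes $\pi(B)$, and that $T_i=\pi(s_i)Y$. For $g\in G$, the
unitary $Y_g:=\psi(U_g)$ normalizes $\pi(B)$, because $U_g$ normalizes
$\Gamma$. Also $Y_gY_h=\pi(w(g,h))Y_{gh}$ and
$Y_gT_i=\pi(\gamma_g)T_iY_g$. So the subspaces $\pi(B)Y_gY^n$ multiply
according to $\widetilde G$, and their span is dense in $\Oo_E$. The
canonical map $\Oo_E\to C$ carries them onto the subspaces $BU_gU_t^n$, and
it is a left inverse for $\pi$. Hence it is surjective, and the expectation
of $C$ onto $B$ pulls back to $\Oo_E$. By (A) the map is injective.
\end{proof}

\begin{prop}\label{prop:P}
The semigroup $M$ has a subsemigroup $P$, containing the identity, such that
$\deg$ is injective on $P$ and $\Oo_{E|P}\cong\Oo_E$.
\end{prop}

\begin{proof}
Let $Q$ be a subsemigroup of $M$ containing the identity. A \emph{word} over
$Q$ is a formal product $\mathbf w$ of letters $a$ with $a\in Q$ and letters
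$a^{-1}$ with $a\in Q\cap M^\times$. It has a value $m\in M$. A Cuntz
representation $\phi$ of $E|Q$ gives a linear map $\phi_{\mathbf w}$ on
$E_m$: use $\phi$ on each letter $a$, use $y^{-1}\mapsto\phi(y)^*$ for unit
vectors $y\in E_a$ on each letter $a^{-1}$, and multiply. We shall construct
$P$ so that
\begin{itemize}
\item[(i)] every $m\in M$ is the value of a word over $P$;
\item[(ii)] if $\mathbf w,\mathbf w'$ are words over $P$ with the same
value, then $\phi_{\mathbf w}=\phi_{\mathbf w'}$ for every Cuntz
representation $\phi$ of $E|P$.
\end{itemize}
Then each such $\phi$ extends uniquely to a Cuntz representation of $E$,
which generates the same algebra. Thus $\Oo_{E|P}\cong\Oo_E$.

Call $Q$ \emph{good} if it is finitely generated and $\deg$ is injective on
it. We show that a good $Q$ can be enlarged to a good $Q'$ which meets any
one instance of (i) or (ii). Countably many such steps, starting from
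$\{e\}$, produce $P$.

\emph{The enlargement.} Take a finite directed graph on $\{1,\dots,k\}$
whose edges $i\to j$ have $i>j$ and are labelled by elements of $M$. Assume
that the edges which do not end at $1$ have labels in $Q$, and that for each
$i$ all paths from $i$ to $1$ have the same label. Choose $n$ so that $G_n$
contains $\deg Q$ and the degrees of all the labels. Choose
$x_i\in M^\times$ with
\[
\deg x_i=\bigl(\varepsilon_i\delta_{(e,0)},(e,i)\bigr)
\in\ZZ^\infty\wr(G_n\times\ZZ).
\]
Let $Q'$ be generated by $Q$, by $x_2,\dots,x_k$, and by $x_imx_j^{-1}$ for
each edge $i\to j$ with label $m$.

We show that $Q'$ is good, by the idea of the Magnus embedding. A
\emph{block} is either $x_i$ with $i\ge2$, or $x_imx_j^{-1}$ where $i>j$ and
$m$ labels a path from $i$ to $j$. Write an element of $Q'$ as
$q_0b_1q_1\dotsm b_lq_l$, with $q_\nu\in Q$ and as few blocks $b_\nu$ as
possible. If $b_\nu$ ends in $x_j^{-1}$ and $b_{\nu+1}$ begins with $x_j$,
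then $q_\nu\ne e$, since otherwise the two blocks could be merged. Hence
$\deg q_\nu\ne e$ in that case.

Compute the degree by reading the product from left to right as a walk in
$G_n\times\ZZ$. A block $x_imx_j^{-1}$ deposits $\varepsilon_i$ at its
starting point and $-\varepsilon_j$ at its end point; a block $x_i$ makes
only the first deposit. Each block strictly increases the $\ZZ$-coordinate,
and the $q_\nu$ preserve it. So a cancellation could only occur between the
end of one block and the start of the next, and we have just excluded this.
The degree therefore determines the indices and end points of all the blocks
in order, as well as their starting points and the final position. Hence it
determines the degree of each $q_\nu$ and each label $m$. These determine
$q_\nu$ and $m$, because $m\in Q$ if $j\ne1$, while $m$ depends only on $i$
if $j=1$. So $Q'$ is good.

\emph{An instance of \textup{(i)}.} Use an edge $3\to1$ labelled $m$ and an
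edge $2\to1$ labelled $e$. Then
$m=x_3^{-1}(x_3mx_1^{-1})(x_2x_1^{-1})^{-1}x_2$.

\emph{An instance of \textup{(ii)}.} Let $\mathbf w,\mathbf w'$ be words over
$Q$ with the same value. We may assume that both begin with the letter $e$.
Spell them along two arcs with a common first vertex and a common last
vertex. A letter $a$ gives a forward edge labelled $a$, and a letter
$a^{-1}$ gives a backward edge labelled $a$. There is no directed cycle. For
each vertex $i$, let $\mu_i\in M$ be the value of the part of the word which
follows $i$. Then $\mu_i=a\mu_j$ for each edge $i\to j$ labelled $a$. Add a
vertex $1$ and edges $i\to1$ labelled $\mu_i$, and number the other vertices
so that edges decrease.

Let $\phi$ be a Cuntz representation of $E|Q'$. Fix unit vectors
$y_i\in E_{x_i}$, and for $i\ge2$ define
\[
\theta_i(\xi):=\phi(y_i)^*\phi(y_i\xi y_1^{-1})
\qquad\text{for $\xi\in E_{\mu_i}$.}
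\]
If $i\to j$ is an edge labelled $a$ with $j\ge2$, and $\zeta\in E_a$, then
$\phi(y_i\zeta y_j^{-1})\phi(y_j)=\phi(y_i)\phi(\zeta)$. Therefore
$\theta_i(\zeta\xi)=\phi(\zeta)\theta_j(\xi)$ for $\xi\in E_{\mu_j}$.
Following the two arcs gives
\[
\phi_{\mathbf w}(\xi)\,\theta_{\mathrm{last}}(1)
=\theta_{\mathrm{first}}(\xi)
=\phi_{\mathbf w'}(\xi)\,\theta_{\mathrm{last}}(1).
\]
Since $\theta_{\mathrm{last}}(1)$ is unitary,
$\phi_{\mathbf w}=\phi_{\mathbf w'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Identify $P$ with $\deg P\subseteq G$. By Propositions~\ref{prop:M}
and~\ref{prop:P}, the Cuntz algebra of $E|P$ is the algebra $C$ of
Proposition~\ref{prop:C}. Since $H$ is the value of a word over $P$, some
fiber over $P$ has dimension greater than one.
\end{proof}

\end{document}
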